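\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\newcommand*{\Ptens}{\mathbin{\widehat\otimes}}
\newcommand*{\Ltens}{\mathbin{\widehat\otimes}^{\mathrm L}_F}
\newcommand*{\wh}{\widehat}
\newcommand*{\CC}{\mathbb C}
\newcommand*{\A}{\mathscr A}
\newcommand*{\B}{\mathscr B}
\newcommand*{\F}{\mathscr F}
\newcommand*{\OO}{\mathscr O}
\newcommand*{\fg}{\mathfrak g}
\newcommand*{\fh}{\mathfrak h}
\newcommand*{\fk}{\mathfrak k}
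\newcommand*{\fe}{\mathfrak e}
\newcommand*{\fn}{\mathfrak n}
\newcommand*{\fl}{\mathfrak l}
\newcommand*{\fr}{\mathfrak r}
\begin{document}
\title[Derived Arens-Michael envelopes]{Derived Arens-Michael envelopes of universal enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
J.~L.~Taylor proposed the Arens-Michael envelope as the basic localization of a finitely generated algebra, and found that it is not a localization for the enveloping algebra of a semisimple Lie algebra. We show that this failure disappears when the Arens-Michael functor is derived: every finitely generated algebra has a canonical differential graded envelope, which is always a localization. Our main result computes it for $U(\fg)$, where $\fg$ is an arbitrary finite-dimensional complex Lie algebra. It is quasi-isomorphic to $\wh U(\fg)\otimes H_*(\Omega G)$, where $\Omega G$ is the loop space of the simply connected group of $\fg$. Up to quasi-isomorphism, it is the only nuclear Fr\'echet-Arens-Michael localization of $U(\fg)$ to which all Banach representations extend. We also show that $\wh U(\fg)$ preserves the Taylor spectrum for every $\fg$, and we obtain an entire functional calculus for operators that satisfy the relations of $\fg$ modulo a nonclosed ideal, such as the trace class.
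\end{abstract}
\maketitle

Operators on a Banach space that satisfy given polynomial relations form a representation of a finitely generated algebra $A$. In Taylor's approach to noncommutative functional calculus \cite{T}, one evaluates functions of these operators by extending the representation along a homomorphism from $A$ to a topological algebra $B$. The spectrum of a representation is defined by the nonvanishing of certain spaces $\Tor_n^A$, and it should not change when $A$ is replaced by $B$. For this reason Taylor required $A\to B$ to be a \emph{localization}, which means that $B\Ptens_A(\,\cdot\,)\Ptens_A B$ turns a projective bimodule resolution of $A$ into one of $B$. One also says that $B$ is \emph{stably flat} over $A$, or that $A\to B$ is a homological epimorphism.

The natural first choice for $B$ is the Arens-Michael envelope $\wh A$, the completion of $A$ with respect to all submultiplicative seminorms. It has the same Banach representations as $A$ and plays the role of the algebra of entire functions. Taylor showed that it is stably flat when $A$ is a polynomial or a free algebra, but not when $A=U(\fg)$ with $\fg$ semisimple. Stable flatness of $\wh U(\fg)$ was later proved by Dosiev \cite{Do} for two-step nilpotent $\fg$, by Pirkovskii \cite{P1} for positively graded $\fg$, and by Aristov for nilpotent \cite{Ar2} and finally for solvable $\fg$ \cite{Ar3}. Solvability is necessary \cite{P2}. The same dichotomy holds for the algebra $\A(G)$ of analytic functionals on the simply connected group $G$ of $\fg$ \cite[\S8]{P1}.

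These results leave Taylor's scheme without an algebra of entire functions as soon as $\fg$ has a Levi factor. No other Arens-Michael algebra can take the place of $\wh U(\fg)$; see Corollary~\ref{cor:none}. Rashevskii's hyperenveloping algebra is always stably flat \cite[\S8]{P1}, but it is too small to contain the exponentials of elements of $\fg$.

In this paper we find the missing localization. It is a differential graded (DG) algebra. We resolve $A$ by a free DG algebra $F$, complete $F$ instead of $A$, and call the result $\wh F$ the \emph{derived Arens-Michael envelope} of $A$. We prove the following.
\begin{itemize}
\item For \emph{every} finitely generated algebra $A$, the derived envelope is a localization of $A$. More generally, each localization of the free algebra on the generators of $A$ induces a DG localization of $A$ (Theorem~\ref{thm:general}).
\item For \emph{every} finite-dimensional complex Lie algebra $\fg$, the derived envelope of $U(\fg)$ admits a quasi-isomorphism of DG algebras
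\[
\wh F\longrightarrow \wh U(\fg)\otimes H_*(\Omega G)=\wh U(\fg)[u_1,\dots,u_p],\qquad \deg u_i=2m_i,
\]
where $m_1,\dots,m_p$ are the exponents of the Levi factor. Any other nuclear Fr\'echet-Arens-Michael localization to which all Banach representations extend is quasi-isomorphic to it (Theorem~\ref{thm:main}).
\end{itemize}
The second statement is our main result. It identifies the obstruction to stable flatness with the homology of the loop space of $G$, which is trivial exactly when $\fg$ is solvable. For $\mathfrak{sl}_2$, Taylor's algebra $\prod_n M_n(\CC)$ has to be enlarged by one central variable of degree $2$.

Two of our results can be stated without DG algebras. First, for all $\wh U(\fg)$-modules $X$ and $Y$ we have
\[
\Tor_*^{U(\fg)}(X,Y)\cong\Tor_*^{\wh U(\fg)}(X,Y)\otimes H_*(G).
\]
Thus $\wh U(\fg)$ preserves the Taylor spectrum even when it is not stably flat. Second, if operators satisfy the commutation relations of $\fg$ modulo the trace class, or modulo any other Banach ideal, then they have a $\wh U(\fg)$-functional calculus modulo that ideal.

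The proof of the main result has two parts. The first part couples the variables $u_i$ to the primitive cocycles of the Levi factor and shows that this makes $\wh U(\fg)[u_1,\dots,u_p]$ a localization. It uses the de~Rham method of \cite{T,P1}. The second part compares this localization with $\wh F$. Here the difficulty is that the differentials of $\wh F$ are not known in advance to have closed ranges. We must therefore study representations on quotients of Banach spaces by nonclosed subspaces, to which the universal property of $\wh U(\fg)$ does not apply. We reduce to nilpotent $\fg$, integrate such a representation on a branched covering of the group, and average over the covering transformations.

Several ideas are borrowed. Deriving a universal construction in order to make it a homological epimorphism is familiar from Cohn localization \cite{Dw,BCL}, and analytification of commutative algebras has been derived in \cite{BKK}. The appearance of $\Omega G$ agrees with Adams' cobar theorem \cite{Ad} and with the integration of Lie algebras to simplicial manifolds \cite{Hen}. Quotient Banach spaces are due to Waelbroeck \cite{Wa}. The growth estimates on $G$ that we need go back to Guivarc'h \cite{Gu} and were applied to $\wh U(\fg)$ by Aristov \cite{Ar1,Ar2}; we include short proofs. The formula for $\Tor$ is an analogue of a theorem of Hochschild and Serre \cite{HS}, and it can also be deduced from Aristov's theorem that $\A(G)\to\wh U(\fg)$ is a homological epimorphism \cite{Ar4}.

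Section~1 fixes notation. In Section~2 we construct the derived envelope. In Section~3 we give a criterion for recognizing it in terms of quotient Banach modules, and in Section~4 we verify the hypothesis of this criterion for $U(\fg)$. Section~5 contains the construction with primitive cocycles. In Section~6 we prove the main theorem and pose some problems.

\section{Preliminaries}

\subsection{Locally convex spaces and DG algebras}
Algebras are complex and unital, Lie algebras are finite-dimensional, and homology of spaces has complex coefficients. We write $\Ptens$ for the completed projective tensor product. For $\Ptens$-algebras, $\Ptens$-modules and $\Tor$ we follow \cite{He} and \cite[\S1]{P1}. A space of countable dimension carries the finest locally convex topology.

Chain complexes of complete locally convex spaces are concentrated in degrees $\ge0$, and signs follow the Koszul rule. In a \emph{homotopy equivalence} all maps and homotopies are continuous. A \emph{quasi-isomorphism} is a chain map that induces a bijection on homology, where boundaries are not replaced by their closure. A \emph{DG $\Ptens$-algebra} $\B$ is a chain complex with an associative unital product $\B_m\Ptens\B_n\to\B_{m+n}$ satisfying the Leibniz rule. DG modules are defined in the same way.

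We use the following standard facts (see \cite{Gr} and \cite[Appendix~1]{EP}). If $N$ is a nuclear Fr\'echet space, then the functor $N\Ptens(\,\cdot\,)$ on Fr\'echet spaces preserves short exact sequences, injective maps and countable products. The product $\Ptens$ commutes with reduced inverse limits. Finally, an inverse sequence $(Y_k)$ of Banach spaces whose maps have dense ranges gives the exact Mittag-Leffler sequence
\begin{equation}\label{ML}
0\to\varprojlim Y_k\to\prod_k Y_k\to\prod_k Y_k\to0.
\end{equation}

\subsection{Free resolutions}
Let $A$ be a finitely generated algebra. A \emph{free resolution} of $A$ is a DG algebra $F$ with a quasi-isomorphism $F\to A$ such that $F$ is the tensor algebra on a graded space $V=\bigoplus_{n\ge0}V_n$ of countable dimension, with $\dim V_0<\infty$. One constructs it from a presentation of $A$ by killing cycles. Note that $F_0=T(V_0)$ is a free algebra on finitely many generators. The resolution has \emph{finite type} if all $V_n$ are finite-dimensional.

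There is an exact sequence of bimodules
\begin{equation}\label{short}
0\to F\otimes V\otimes F\xrightarrow{j}F\otimes F\to F\to0,\qquad j(a\otimes v\otimes b)=av\otimes b-a\otimes vb.
\end{equation}
Give the first term the differential for which $j$ is a chain map, and let $P$ be the cone of $j$. As a graded bimodule, $P=F\otimes C\otimes F$, where $C_0=\CC$ and $C_{n+1}=V_n$. For a right DG $F$-module $X$ and a left DG $F$-module $Y$ we set
\[
X\Ltens Y=X\Ptens_F P\Ptens_F Y=X\Ptens C\Ptens Y.
\]
Since $P$ is free as a graded bimodule and $F\to A$ is a quasi-isomorphism, $A\Ltens A$ is a free bimodule resolution of $A$. Hence the homology of $X\Ltens Y$ is $\Tor^A_*(X,Y)$ when $X$ and $Y$ are $A$-$\Ptens$-modules.

\subsection{The cobar resolution of $U(\fg)$}\label{subs:cobar}
Let $C=C_\cdot(\fg)=\bigwedge\fg$ be the Chevalley-Eilenberg chain complex. It is a cocommutative DG coalgebra, dual to the cochain algebra $C^\cdot(\fg)$. Its cobar construction is a free resolution of $U(\fg)$ of finite type, with $V_n=\bigwedge^{n+1}\fg$ (see \cite[Chap.~2 and \S3.6]{LV}). For $A=U(\fg)$ we always take this resolution.

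DG algebra morphisms $F\to\B$ correspond to \emph{twisting cochains}. These are the elements $\tau$ of degree $-1$ of the DG algebra $\Hom(C,\B)=C^\cdot(\fg)\otimes\B$ that vanish on $C_0$ and satisfy $d\tau+\tau^2=0$. The complex $\B\Ltens\B$ is then the two-sided twisted tensor product. Its differential is the tensor product differential plus the difference of two terms. In each of them one comultiplies $c\in C$, applies $\tau$ to one factor, and multiplies the result into the adjacent copy of $\B$. In particular, for a homomorphism from $U(\fg)$ to an ordinary $\Ptens$-algebra $H$ we have
\begin{equation}\label{HH}
H\Ltens H=C_\cdot(\fg,H\Ptens H),\qquad (a\otimes b)\cdot X=aX\otimes b-a\otimes Xb.
\end{equation}

\section{DG localizations and derived envelopes}

Let $F\to A$ be a free resolution of a finitely generated algebra.

\begin{definition}
A morphism $F\to\B$ of DG $\Ptens$-algebras is a \emph{localization} of $A$ if the multiplication map $\B\Ltens\B\to\B$ is a homotopy equivalence.
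\end{definition}

If $\B=B$ is concentrated in degree $0$, then the morphism factors through $A$. The condition then says that $B\Ptens_A(\,\cdot\,)\Ptens_A B$ takes the resolution $A\Ltens A$ to a resolution of $B$ that splits as a complex of locally convex spaces. This is Taylor's definition (see \cite[\S3]{P1}).

\begin{lemma}\label{lem:modules}
Let $F\to\B$ be a localization. For all left and right DG $\B$-modules $Y$ and $X$, the action maps $\B\Ltens Y\to Y$ and $X\Ltens\B\to X$ are homotopy equivalences.
\end{lemma}
\begin{proof}
The cone $K$ of $\B\Ltens\B\to\B$ has a continuous linear contraction $h$. As a graded right module, $K=W\Ptens\B$ for some graded space $W$, and $d(W_n)\subset W_{<n}\Ptens\B$ for reasons of degree. Define a module map $h'$ by induction on $n$, setting $h'(w)=h(w-h'dw)$ for $w\in W_n$. At each step $w-h'dw$ is a cycle, so $dh'+h'd=1$. Hence $K\Ptens_{\B}Y$ is contractible, and this complex is the cone of $\B\Ltens Y\to Y$. The proof for $X$ is symmetric.
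\end{proof}

Let $F_0\to D$ be a homomorphism to a $\Ptens$-algebra. Adjoin freely to $D$ the generators of $F$ of positive degree. This gives a graded $\Ptens$-algebra $F_D$ with $(F_D)_0=D$ and
\begin{equation}\label{FD}
(F_D)_n=\bigoplus_{\substack{i_1+\dots+i_k=n\\ i_1,\dots,i_k>0}}D\Ptens V_{i_1}\Ptens D\Ptens\cdots\Ptens V_{i_k}\Ptens D\qquad(n>0).
\end{equation}
The sums are finite. The Leibniz rule defines a unique continuous differential on $F_D$ for which the natural map $F\to F_D$ is a DG morphism. A Banach $A$-module, placed in degree $0$, extends to $F_D$ if and only if its $F_0$-module structure extends to $D$.

\begin{theorem}\label{thm:general}
If $F_0\to D$ is a localization of the free algebra $F_0$, then $F\to F_D$ is a localization of $A$.
\end{theorem}
\begin{proof}
By assumption, $j$ is a topological isomorphism of $D\Ptens V_0\Ptens D$ onto the kernel of $D\Ptens D\to D$. So $\partial b=j^{-1}(b\otimes1-1\otimes b)$ is a continuous derivation of $D$. Put $\B=F_D$. Using \eqref{FD} and the Leibniz rule, extend $\partial$ to a continuous derivation
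\begin{equation}\label{partial}
\partial\colon\B\to\B\Ptens V\Ptens\B,\qquad \partial v=1\otimes v\otimes1\quad(v\in V).
\end{equation}
The identity $j\partial b=b\otimes1-1\otimes b$ holds on $D$ and on $V$, hence on $\B$. Set $r(a\otimes b)=-a\,\partial b$. Then
\[
rj=1,\qquad jr(a\otimes b)=a\otimes b-ab\otimes1.
\]
Thus the sequence of complexes $0\to\B\Ptens V\Ptens\B\to\B\Ptens\B\to\B\to0$ splits in each degree. Therefore the map from the cone of $j$ to $\B$ is a homotopy equivalence.
\end{proof}

\begin{example}\label{ex:free}
Fix a basis $\zeta_1,\dots,\zeta_n$ of $V_0$. For $0<r\le\infty$, let $\F_r$ be the completion of $F_0$ with respect to the norms
\[
\Bigl\|\sum_\alpha c_\alpha\zeta_\alpha\Bigr\|_\rho=\sum_\alpha|c_\alpha|\rho^{|\alpha|}\qquad(0<\rho<r),
\]
where $\zeta_\alpha$ runs over all words. These algebras are localizations of $F_0$ \cite{T}. Indeed, $\partial\zeta_\alpha$ has $|\alpha|$ terms, so $\partial$ extends to $\F_r$ and the last proof applies. We thus obtain a family of localizations of $A$. A Banach representation extends to $F_{\F_r}$ exactly when the joint spectral radius of the generators is less than $r$. The algebra $\F=\F_\infty$ is the Arens-Michael envelope of $F_0$, and it is nuclear (see \cite[\S6]{P1}).
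\end{example}

\begin{definition}
The \emph{derived Arens-Michael envelope} of $A$ is the DG $\Ptens$-algebra $\wh F=F_{\F}$.
\end{definition}

By Theorem~\ref{thm:general}, it is a localization of $A$. The algebra $F$ is dense in $\wh F$. If $\B_0$ is an Arens-Michael algebra, then each morphism $F\to\B$ extends uniquely to $\wh F$, first to $\F$ and then to the summands in \eqref{FD}. Since the Arens-Michael functor commutes with quotients \cite[\S6]{P1}, the Hausdorff quotient of $H_0(\wh F)$ is $\wh A$.

\begin{prop}
If $F$ and $F'$ are free resolutions of $A$, then there is a DG algebra morphism $\wh F\to\wh{F'}$ which is a homotopy equivalence.
\end{prop}
\begin{proof}
A cycle of $F'$ that maps to zero in $A$ is a boundary. Induction on the degree of generators therefore gives a morphism $f\colon F\to F'$ over $A$. For two such morphisms $f,g$, the same induction gives a map $h$ of degree $1$ with
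\[
h(ab)=h(a)g(b)+(-1)^{|a|}f(a)h(b),\qquad f-g=dh+hd.
\]
The morphisms $f$ and $g$ extend to $\wh F\to\wh{F'}$. So does $h$, because it is the composition of \eqref{partial} with $a\otimes v\otimes b\mapsto(-1)^{|a|}f(a)h(v)g(b)$. The identity $f-g=dh+hd$ persists by density. Now choose morphisms in both directions and compare their compositions with the identities.
\end{proof}

\section{Quotient Banach modules}\label{sect:quot}

\subsection{Quotient Banach spaces}
We need a small part of Waelbroeck's theory \cite{Wa}. A \emph{Banach subspace} of a Banach space is a linear subspace with a complete norm for which the inclusion is bounded. It need not be closed. Sums of Banach subspaces, and their images and preimages under bounded operators, are Banach subspaces. By the closed graph theorem, a bounded operator with values in a Banach subspace is bounded as a map into that subspace.

A \emph{quotient Banach space} is a vector space presented as $Q=Y_0/Y_1$, where $Y_1$ is a Banach subspace of $Y_0$. A linear map $Y_0/Y_1\to Y_0'/Y_1'$ is \emph{regular} if it is induced by a bounded operator $Y_0\to Y_0'$. For a nuclear Fr\'echet space $N$ we define the vector space
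\[
N\Ptens Q=(N\Ptens Y_0)/(N\Ptens Y_1).
\]
It is functorial with respect to regular maps, since an operator that takes $Y_0$ into $Y_1'$ induces zero.

\begin{lemma}\label{lem:exact}
The functor $N\Ptens(\,\cdot\,)$ preserves short exact sequences of regular maps.
\end{lemma}
\begin{proof}
A regular map $Y_0/Y_1\to Y_0'/Y_1'$ is bijective if and only if the associated sequence $0\to Y_1\to Y_0\oplus Y_1'\to Y_0'\to0$ is exact. Hence the functor preserves regular bijections. Up to regular bijections on the outer terms, every short exact sequence has the form $0\to Y/Y_1\to Y_0/Y_1\to Y_0/Y\to0$ for a Banach subspace $Y$. For such a sequence the assertion is clear.
\end{proof}

A \emph{quotient Banach $A$-module} is a quotient Banach space on which $A$ acts by regular maps. Banach modules are the case $Y_1=0$. If a DG $F$-module $Y$ consists of Banach spaces, with cycles $Z_n$, then $H_n(Y)=Z_n/dY_{n+1}$ is a quotient Banach $A$-module.

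\subsection{Local modules}
For the rest of this section, $F$ has finite type and $F\to\B$ is a morphism to a DG $\Ptens$-algebra whose components are nuclear Fr\'echet spaces. The components of $E=\B\otimes C$ are then also nuclear Fr\'echet spaces. For a left DG $F$-module $Y$ consisting of Fr\'echet spaces, put
\[
T(Y)=\B\Ltens Y=E\Ptens Y.
\]
In each degree, the differential of $T(Y)$ is the sum of $\pm1\otimes d_Y$ and finitely many operators $e\otimes f$. Here $f\in F$, and $e$ is a continuous operator on $E$ that lowers the degree. The same formula makes $T(Q)=E\Ptens Q$ a complex of vector spaces for each quotient Banach $A$-module $Q$.

\begin{definition}
A module $Y$ of either kind is \emph{$\B$-local} if the map $Y\to T(Y)$, $y\mapsto1\otimes1\otimes y$, is a quasi-isomorphism.
\end{definition}

The functor $T$ is exact on modules of both kinds. So if two terms of a short exact sequence are local, then the third is local.

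\begin{lemma}\label{lem:postnikov}
Let $Y$ be a DG $F$-module consisting of Banach spaces. If all the modules $H_n(Y)$ are $\B$-local, then so is $Y$.
\end{lemma}
\begin{proof}
Let $Y^{(n)}$ be the closed DG submodule that equals $Z_n$ in degree $n$, equals $Y$ in higher degrees, and vanishes in lower degrees. The quotient $M=Y^{(n)}/Y^{(n+1)}$ is the two-term complex $Y_{n+1}/Z_{n+1}\to Z_n$. Its differential is injective, with cokernel $Q=H_n(Y)$, which we place in degree $n$.

The natural map $T(M)\to T(Q)$ is onto. Its kernel consists of two copies of $E\Ptens(Y_{n+1}/Z_{n+1})$, and $1\otimes d_M$ maps one bijectively onto the other. All other terms of the differential lower the degree in $E$. Filtering by this degree, we see that the kernel is acyclic. Hence $M$ is local.

By induction, $Y/Y^{(n)}$ is local for every $n$. Since $Y^{(n)}$ and $T(Y^{(n)})$ vanish in degrees below $n$, it follows that $Y$ is local.
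\end{proof}

\begin{prop}\label{prop:recog}
Let $F_0\to D$ be a localization, where $D=\varprojlim D_k$ is a reduced inverse limit of a sequence of Banach algebras. Suppose that $F\to\B$ extends to a morphism $\varphi\colon F_D\to\B$ and that all the modules $H_n(F_{D_k})$ are $\B$-local. Then $\varphi$ is a quasi-isomorphism.
\end{prop}
\begin{proof}
Each $F_{D_k}$ is local by Lemma~\ref{lem:postnikov}. Since $T$ preserves countable products, $\prod_kF_{D_k}$ is local. We have $F_D=\varprojlim F_{D_k}$, so $F_D$ is local by \eqref{ML}. Now $\varphi$ is the composition
\[
F_D\longrightarrow\B\Ltens F_D\longrightarrow\B.
\]
We have just shown that the first map is a quasi-isomorphism. The second is a homotopy equivalence, by Theorem~\ref{thm:general} and by Lemma~\ref{lem:modules} applied to the right $F_D$-module $\B$.
\end{proof}

\begin{example}\label{ex:polydisc}
For commuting variables, Theorem~\ref{thm:general} gives back the classical localizations. Let $A=\CC[z_1,\dots,z_n]$, let $D=\F_r$, and let $\B=\OO(\mathbb D_r^n)$ be the algebra of holomorphic functions on the polydisc of radius $r$. Take for $D_k$ the completions in the norms $\|\cdot\|_\rho$. If $Q=Y_0/Y_1$ is a homology module of $F_{D_k}$, then the generators act on $Y_0$ and on $Y_1$ by operators $T_i$ of norm less than $r$. The complex $T(Q)$ is the Koszul complex of the operators $z_i-T_i$ on $\B\Ptens Q$. The operator $z_n-T_n$ is injective, and the functions independent of $z_n$ form a complement to its range. Indeed, this holds with coefficients in $Y_0$ and in $Y_1$, hence in $Q$. By induction on $n$, the module $Q$ is local. So $F_{\F_r}\to\OO(\mathbb D^n_r)$ is a quasi-isomorphism.
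\end{example}

\begin{definition}
The algebra $A$ \emph{has enough Banach modules} if each quotient Banach $A$-module has a finite filtration by quotient Banach submodules in which every factor is the image of a Banach $A$-module under a regular module map.
\end{definition}

\begin{theorem}\label{thm:unique}
Suppose that $A$ has enough Banach modules and that $F$ has finite type. Let $F\to\B$ be a localization such that the $\B_n$ are nuclear Fr\'echet spaces, $\B_0$ is an Arens-Michael algebra, and every Banach $A$-module extends to $\B$. Then the induced morphism $\wh F\to\B$ is a quasi-isomorphism.
\end{theorem}
\begin{proof}
Banach modules are local by Lemma~\ref{lem:modules}. Let $X\to Q$ be a regular surjective module map, with $X$ a Banach module. Its kernel is an invariant Banach subspace of $X$, and so it is a Banach module in its own norm. Hence $Q$ is local. By assumption, all quotient Banach modules are therefore local, and Proposition~\ref{prop:recog} applies.
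\end{proof}

\section{Representations modulo Banach ideals}

Our aim in this section is to show that $U(\fg)$ has enough Banach modules. The letter $c$ denotes positive constants, and $f\lesssim g$ means that $f\le c(1+g)$.

\subsection{Functions of exponential type}
Let $G$ be the connected, simply connected complex Lie group of $\fg$. Fix a norm on $\fg$. For $g\in G$, let $|g|$ be the least $n$ such that $g=\exp X_1\cdots\exp X_n$ with all $\|X_i\|\le1$. A homomorphism of Lie groups increases this length by at most a constant factor. Integrating the homomorphisms from $\fg$ to Banach algebras, we obtain a holomorphic homomorphism $g\mapsto\delta_g$ from $G$ to the invertible elements of $\wh U(\fg)$, with $\delta_{\exp X}=e^X$.

A holomorphic function $f$ on $G$ with values in a Banach space has \emph{exponential type} if $\|f(g)\|\le ce^{c|g|}$. The next lemma is a form of Akbarov's duality \cite{Ak}; see also \cite{Ar2}.

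\begin{lemma}\label{lem:exp}
Let $Y$ be a Banach space. The formula $f(g)=\phi(\delta_g)$ gives a bijection between continuous linear maps $\phi\colon\wh U(\fg)\to Y$ and $Y$-valued functions $f$ of exponential type. A set of maps is equicontinuous if and only if $c$ can be chosen uniformly.
\end{lemma}
\begin{proof}
We have $q(\delta_g)\le ce^{c|g|}$ for each submultiplicative seminorm $q$. So $f$ has exponential type if $\phi$ is continuous. Conversely, given $f$, define $\phi$ on $U(\fg)$ by
\[
\phi(X_1\cdots X_n)=\partial_{t_1}\cdots\partial_{t_n}f(\exp t_1X_1\cdots\exp t_nX_n)\big|_{t=0}.
\]
If all $\|X_i\|\le1$, then Cauchy's estimate on the unit polydisc gives $\|\phi(X_1\cdots X_n)\|\le ce^{cn}$. Thus $\phi$ is bounded for the quotient of one of the norms $\|\cdot\|_\rho$ on $T(\fg)$, and this quotient seminorm is submultiplicative. So $\phi$ extends to $\wh U(\fg)$. The functions $f(g)$ and $\phi(\delta_g)$ have the same Taylor series at the identity, and hence coincide. All the estimates are uniform in $c$.
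\end{proof}

Under this bijection, the maps $a\mapsto\phi(aX)$ and $a\mapsto\phi(Xa)$ correspond to the derivatives of $f$ along the left-invariant and the right-invariant vector field of $X$, respectively.

Let $\fn$ be a nilpotent Lie algebra with lower central series $\fn=\fn_1\supset\fn_2\supset\cdots$, and let $N$ be its simply connected group. Choose a basis $e_1,\dots,e_d$ and integers $w_1\le\dots\le w_d$ such that $\fn_w$ is spanned by the $e_i$ with $w_i\ge w$. Each $g\in N$ is uniquely a product $\exp(y_1e_1)\cdots\exp(y_de_d)$. In the coordinates $y_i$, invariant vector fields have polynomial coefficients. Put $\ell(y)=\sum_i|y_i|^{1/w_i}$.

\begin{lemma}\label{lem:nil}
\textup{(i)} We have $\ell(y)\lesssim|g|$ on $N$.

\textup{(ii)} For each $Y\in\fn_w$ there exist $X_1,\dots,X_k\in\fn$ such that
\[
\exp(t^wY)=\exp(tX_1)\cdots\exp(tX_k)\qquad\text{for all }t\in\CC.
\]
\end{lemma}
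\begin{proof}
(i) Let $I$ be the augmentation ideal of $U(\fn)$. In the $I$-adic completion we have $\delta_g=\sum_\alpha y^\alpha e^\alpha/\alpha!$, so $y_i$ is the coefficient of $e_i$ in $\delta_g$. This coefficient vanishes on $I^{w_i+1}$ (see \cite[\S5]{P1}). Modulo $I^{w_i+1}$, a product $e^{X_1}\cdots e^{X_n}$ with $\|X_j\|\le1$ is a sum of at most $c(1+n)^{w_i}$ uniformly bounded terms.

(ii) The subalgebra $\bigoplus_{j\ge1}t^j\fn_j$ of $\fn[t]$ is finite-dimensional and is generated by $t\fn$. Its simply connected group is therefore generated by $\exp(t\fn)$. Write $\exp(t^wY)$ as a product of such generators, and apply the homomorphisms given by evaluation at $t\in\CC$.
\end{proof}

\subsection{The nilpotent case}
A \emph{Banach ideal} of a Banach algebra $B$ is a two-sided ideal $J$ that is a Banach subspace. It is automatically a Banach $B$-bimodule. The Schatten classes are the standard examples.

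\begin{prop}\label{prop:nil}
Let $\fn$ be nilpotent, and let $\psi\colon\fn\to B$ be a linear map such that $\varkappa(X,Y)=[\psi X,\psi Y]-\psi[X,Y]$ lies in $J$ for all $X,Y$. Then there is a continuous linear map $s\colon\wh U(\fn)\to B$ such that $s(1)=1$ and, for each $X\in\fn$, the formula
\[
a\mapsto s(Xa)-\psi(X)s(a)
\]
defines a continuous map from $\wh U(\fn)$ to $J$.
\end{prop}
\begin{proof}
Consider the branched covering
\[
\gamma\colon\CC^d\to N,\qquad\gamma(t)=\exp(t_1^{w_1}e_1)\cdots\exp(t_d^{w_d}e_d).
\]
By Lemma~\ref{lem:nil}(ii), we can write $\gamma(t)=\prod_{j=1}^m\exp(t_{i(j)}X_j)$ with fixed $X_j\in\fn$ and fixed indices $i(j)$. Put
\[
S(t)=\prod_{j=1}^m e^{t_{i(j)}\psi X_j}\in B.
\]
Call an entire function or $1$-form on $\CC^d$ \emph{negligible} if it is holomorphic with values in $J$ and its norm in $J$ is at most $ce^{c\|t\|}$. This property is preserved under multiplication on either side by polynomials and by the functions $e^{t_i\psi X}$. Differentiating $e^{r\psi X}\psi(e^{(t-r)\ad X}Y)e^{-r\psi X}$ with respect to $r$, we obtain
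\[
e^{t\psi X}\psi(Y)e^{-t\psi X}-\psi(e^{t\ad X}Y)=\int_0^te^{r\psi X}\varkappa(X,e^{(t-r)\ad X}Y)e^{-r\psi X}\,dr\qquad(t\in\CC).
\]
The right-hand side is negligible.

Let $S_{<j}$ and $\gamma_{<j}$ be the products of the first $j-1$ factors of $S$ and of $\gamma$. Then
\[
dS=\sum_jS_{<j}\,\psi(X_j)\,S_{<j}^{-1}S\,dt_{i(j)},\qquad d\gamma\,\gamma^{-1}=\sum_j\Ad(\gamma_{<j})X_j\,dt_{i(j)}.
\]
Applying the integral formula $j-1$ times to the $j$th term, we find that the form
\[
\eta=dS-\psi(d\gamma\,\gamma^{-1})S
\]
is negligible.

Let $\Gamma$ be the finite group that multiplies each $t_i$ by $w_i$th roots of unity. Since $\gamma$ is $\Gamma$-invariant, the averages $\bar S$ and $\bar\eta$ over $\Gamma$ satisfy the same equation. Write $y_i=t_i^{w_i}$. Power series expansion shows that $\bar S=f(y)$ and $\bar\eta=\sum_i\beta_i(y)\,dy_i$, where $f$ is an entire $B$-valued function and the $\beta_i$ are entire $J$-valued functions. The function $\beta_i$ is obtained by dividing a coefficient of $\bar\eta$ by $w_it_i^{w_i-1}$. So, by the maximum principle, $f$ and the $\beta_i$ are bounded by $ce^{c\ell(y)}$. By Lemma~\ref{lem:nil}(i), they have exponential type on $N$.

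Since $\gamma$ is a local isomorphism on a dense open set, the equation descends to $N$:
\[
df-\psi(dg\,g^{-1})f=\sum_i\beta_i\,dy_i.
\]
Evaluate it on the right-invariant vector field $X^R$. We get $X^Rf-\psi(X)f=\sum_i(X^Ry_i)\beta_i$. The $X^Ry_i$ are polynomials, so this is a $J$-valued function of exponential type. Moreover, $f$ equals $1$ at the identity. It remains to apply Lemma~\ref{lem:exp}.
\end{proof}

\subsection{The general case}\label{subs:general}
Let $\fg$ be arbitrary, with radical $\fr$ and Levi subalgebra $\fl$. Let $\fk$ be the linear span of all generalized eigenvectors, with nonzero eigenvalue, of all the operators $\ad h$ with $h\in\fg$. The space $\fk$ is invariant under automorphisms, so it is an ideal. The quotient $\fn=\fg/\fk$ is nilpotent by Engel's theorem. Hence $\fk+\fr=\fg$. Putting $\fe=\fk\cap\fr$, we obtain
\[
\fg/\fe\cong\fn\times\fl,\qquad\fr/\fe\cong\fn,\qquad\fk/\fe\cong\fl.
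\]
The ideal $\fe$ is nilpotent, since it lies in $\fr\cap[\fg,\fg]$. The next lemma adapts a standard argument of Wielandt type (cf.\ \cite{BS}) to nonclosed ideals.

\begin{lemma}\label{lem:wielandt}
Let $J$ be a Banach ideal of $B$, and let $\pi\colon U(\fg)\to B/J$ be a homomorphism. Then $\pi(U(\fk))$ is finite-dimensional, and $\pi(\fe)^m=0$ for some $m$.
\end{lemma}
\begin{proof}
Let $x$ be a generalized eigenvector of $\ad h$ with nonzero eigenvalue. After rescaling $h$, we may assume that the eigenvalue is $1$. Then $x^n\in U(\fg)$ is killed by a power of $\ad h-n$. Lift $\pi(h)$ to $b\in B$. The operator $\ad b$ is bounded on $B$ and on $J$. For large $n$, the operator $\ad b-n$ is therefore bijective on both spaces, and hence on $B/J$. So $\pi(x)^n=0$.

The space $\fk$ has a basis of such elements $x$. By the Poincar\'e-Birkhoff-Witt theorem, $R=\pi(U(\fk))$ is finite-dimensional. Let $W$ be a simple $R$-module. By Lie's theorem, the solvable ideal $\fe$ of $\fk$ acts on $W$ by scalars. These scalars vanish, because $\fk$ is spanned by elements that act nilpotently and so have trace zero. Thus $\pi(\fe)$ lies in the radical of $R$, which is nilpotent.
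\end{proof}

\begin{theorem}\label{thm:enough}
For every Lie algebra $\fg$, the algebra $U(\fg)$ has enough Banach modules.
\end{theorem}
\begin{proof}
Let $Q=Y_0/Y_1$ be a quotient Banach module. Let $B$ be the Banach algebra of bounded operators on $Y_0$ that preserve $Y_1$, with the maximum of the two operator norms. Let $J$ be its Banach ideal of bounded operators $Y_0\to Y_1$. The action on $Q$ is a homomorphism $\pi\colon U(\fg)\to B/J$. The submodules $\fe^jQ$ correspond to Banach subspaces of $Y_0$, and they form a finite filtration by Lemma~\ref{lem:wielandt}. Passing to its factors, we may assume that $\fe Q=0$. Then $Q$ is a module over $\fn\times\fl$, and the image $R$ of $U(\fl)$ in $B/J$ is finite-dimensional.

Lift the action of $\fn$ to a linear map $\psi\colon\fn\to B$, and take $s$ as in Proposition~\ref{prop:nil}. Choose a continuous submultiplicative seminorm $q$ on $\wh U(\fn)$ for which $s$ and the $J$-valued maps of that proposition are bounded. Let $U_q$ be the corresponding Banach algebra. Then $X=U_q\Ptens Y_0$ is a Banach $\fn$-module. The operator $a\otimes y\mapsto s(a)y$ is onto $Y_0$ and commutes with $\fn$ up to bounded operators $X\to Y_1$. So it induces a regular surjection $\sigma\colon X\to Q$ of $\fn$-modules.

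Finally, $R\otimes X$ is a Banach module over $\fn\times\fl$, and $r\otimes x\mapsto r\sigma(x)$ is a regular surjective module map onto $Q$.
\end{proof}

\section{Primitive cocycles and localizations}

By the theorem of Hopf and Koszul \cite{Ko}, the invariant elements of $C^\cdot(\fl)$ form an exterior algebra $\Lambda$ on cocycles $\omega_1,\dots,\omega_p$ of degrees $2m_i+1$. Here $m_i\ge1$ are the exponents of $\fl$, and $\Lambda\cong H^*(\fl)\cong H^*(G)$. Consequently \cite{MM},
\[
H_*(\Omega G)\cong\CC[u_1,\dots,u_p],\qquad\deg u_i=2m_i.
\]
We regard $\Lambda$ as a subalgebra of $C^\cdot(\fg)$ by means of the projection $\fg\to\fl$. Its dual $\Lambda^*=H_*(G)$ is a complex with zero differential. We write $x\mapsto\bar x$ for the restriction map $C\to\Lambda^*$.

In this section $H$ is either $\wh U(\fg)$ or $\A(G)=\OO(G)'$. Both are reflexive Hopf $\Ptens$-algebras, and $U(\fg)\to H$ is a Hopf algebra homomorphism \cite[\S\S6, 8]{P1}. We denote the counit by $\varepsilon$ and let $\fg$ act on $H$ by right multiplication.

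\begin{prop}\label{prop:dR}
The map $C_\cdot(\fg,H)\to\Lambda^*$, $a\otimes x\mapsto\varepsilon(a)\bar x$, is a homotopy equivalence.
\end{prop}
\begin{proof}
We use the notation of Subsection~\ref{subs:general}. Let $\fh$ be a Cartan subalgebra of $\fr$. It maps onto the nilpotent algebra $\fn$, so each $e_i$ lifts to an element $\tilde e_i$ of the $w_i$th term of the lower central series of $\fh$. Put $\sigma(y)=\exp(y_1\tilde e_1)\cdots\exp(y_d\tilde e_d)$, and let $L\subset G$ be the Levi subgroup. Since $G$ is simply connected, the formula
\[
g=\exp(z)\,\sigma(y)\,l\qquad(z\in\fe,\ y\in\CC^d,\ l\in L)
\]
identifies $G$ biholomorphically with $\fe\times\CC^d\times L$. The components $y$ and $l$ are given by the homomorphisms $G\to N$ and $G\to L$. Define
\[
\Phi\colon\CC\times G\to G,\qquad\Phi(t,g)=\exp(tz)\,\sigma(ty)\,l.
\]
On holomorphic forms, the operator $K\omega=\int_0^1\iota_{\partial_t}\Phi^*\omega\,dt$ is a homotopy between the identity and the pullback along $g\mapsto l$.

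Let $H=\wh U(\fg)$. By Lemma~\ref{lem:exp}, the dual complex $C^\cdot(\fg,H')$ consists of the holomorphic forms whose coefficients in a left-invariant frame have exponential type. We claim that $K$ acts continuously on it.

We have $|l|\lesssim|g|$, and Lemma~\ref{lem:nil} gives $|\sigma(ty)|\lesssim\ell(y)\lesssim|g|$ for $|t|\le2$. It follows that $|\exp z|\lesssim|g|$. By Ado's theorem, $\fg$ has a faithful finite-dimensional representation $\rho$, which we integrate to $G$. The operator $\rho(z)$ is nilpotent by Lemma~\ref{lem:wielandt}, so it is a fixed polynomial in $\rho(\exp z)$. Hence $\|z\|\le ce^{c|g|}$. If $q$ is a submultiplicative seminorm, then $q(e^z)\le c(1+\|z\|)^m$, again by Lemma~\ref{lem:wielandt}. Combining these estimates, we get
\begin{equation}\label{est}
q\bigl(\delta_{\Phi(t,g)}^{\pm1}\bigr)\le ce^{c|g|}\qquad(|t|\le2).
\end{equation}
So, for $f$ in a bounded subset of $H'$, the functions $f(\Phi(t,\cdot\,))$ have exponential type uniformly in $f$ and $t$. The pullback of the Maurer-Cartan form is determined by $\rho(\Phi)^{-1}d\rho(\Phi)$. By \eqref{est} and Cauchy's estimates, its values on $\partial_t$ and on left-invariant fields have exponential type, uniformly for $t\in[0,1]$. Thus $K$ maps bounded subsets of $C^\cdot(\fg,H')$ to bounded subsets. The strong dual of a nuclear Fr\'echet space is bornological, so $K$ is continuous.

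Taking duals, we see that $C_\cdot(\fg,\wh U(\fg))\to C_\cdot(\fl,\wh U(\fl))$ is a homotopy equivalence. Now $\wh U(\fl)=\prod_W\End W$, where $W$ runs over the simple finite-dimensional $\fl$-modules; this is Taylor's theorem \cite{T}, and it also follows from Lemma~\ref{lem:wielandt}. For nontrivial $W$, the finite-dimensional complex $C_\cdot(\fl,\End W)$ is acyclic, because the Casimir element acts invertibly on $W$. The product of these complexes is therefore contractible. The remaining factor is $C_\cdot(\fl)$, and $C_\cdot(\fl)\to\Lambda^*$ is a quasi-isomorphism of finite-dimensional complexes.

Let $H=\A(G)$. Then $C^\cdot(\fg,H')$ is the whole holomorphic de~Rham complex, and $K$ reduces the assertion to the case $G=L$. Averaging left translations over a maximal compact subgroup of $L$ projects this complex onto the left-invariant forms $C^\cdot(\fl)$. To obtain a continuous homotopy from this projection to the identity, choose a bounded measurable logarithm on the compact subgroup and integrate Cartan's formula along the resulting one-parameter subgroups. Now take duals as before.
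\end{proof}

\begin{lemma}\label{lem:mu}
The bimodule morphism
\[
\mu\colon H\Ltens H\to H\otimes\Lambda^*,\qquad a\otimes x\otimes b\mapsto ab\otimes\bar x,
\]
is a homotopy equivalence of complexes of locally convex spaces.
\end{lemma}
\begin{proof}
We use the inverse process, as in \cite[\S2]{P1}. In Sweedler's notation, the map $a\otimes b\mapsto\sum a_{(1)}\otimes a_{(2)}b$ is a topological automorphism of $H\Ptens H$. Its inverse is given by the same formula with the antipode applied to $a_{(2)}$. It turns the action \eqref{HH} into right multiplication on the first factor, and it turns the product map into $\varepsilon\otimes1$. Hence it identifies $H\Ltens H$ with $C_\cdot(\fg,H)\Ptens H$, and it identifies $\mu$ with the tensor product of the map in Proposition~\ref{prop:dR} and $1_H$.
\end{proof}

\begin{corollary}\label{cor:Tor}
For each right $H$-$\Ptens$-module $X$ and each left $H$-$\Ptens$-module $Y$,
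\[
\Tor_n^{U(\fg)}(X,Y)\cong\bigoplus_{i+k=n}\Tor_i^H(X,Y)\otimes H_k(G).
\]
\end{corollary}
\begin{proof}
Let $R$ be a projective bimodule resolution of $H$. Both $H\Ltens H$ and $R\otimes\Lambda^*$ are complexes of projective bimodules. Both map to $H\otimes\Lambda^*$ by bimodule morphisms whose cones split as complexes of locally convex spaces. By the comparison theorem, they are homotopy equivalent as complexes of bimodules. Apply $X\Ptens_H(\,\cdot\,)\Ptens_HY$.
\end{proof}

In particular, the spaces $\Tor_n(X,Y)$ all vanish over $U(\fg)$ if and only if they all vanish over $H$. If the structure space is taken to be the set of simple finite-dimensional modules, then the Taylor spectrum of a Banach representation is the same over $U(\fg)$, $\A(G)$ and $\wh U(\fg)$.

\begin{corollary}\label{cor:none}
If $\fg$ is not solvable, then no nonzero Arens-Michael algebra is stably flat over $U(\fg)$.
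\end{corollary}
\begin{proof}
A homomorphism from $U(\fg)$ to such an algebra $B$ extends to $H=\wh U(\fg)$. The space $\Tor_0^H(B,B)$ maps onto $B$, and $H_3(G)\ne0$. So $\Tor_3^{U(\fg)}(B,B)\ne0$.
\end{proof}

We now remove the factor $H_*(G)$. Write
\[
H[u]=H\otimes\CC[u_1,\dots,u_p]=H\otimes H_*(\Omega G),
\]
with zero differential. Let $\tau_0$ be the twisting cochain of $F\to U(\fg)\to H$. The element $\nu=\sum_i\omega_i\otimes u_i$ of $C^\cdot(\fg)\otimes H[u]$ has degree $-1$, is closed, and is central in the graded sense. So $\nu^2=0$ and $\tau_0\nu+\nu\tau_0=0$. Hence
\begin{equation}\label{tau}
\tau=\tau_0+\sum_{i=1}^p\omega_i\otimes u_i
\end{equation}
is a twisting cochain, and it defines a morphism $F\to H[u]$. In degree $0$ this is the canonical homomorphism $T(\fg)\to H$.

\begin{theorem}\label{thm:twist}
For $H=\wh U(\fg)$ and for $H=\A(G)$, the morphism $F\to H[u]$ defined by \eqref{tau} is a localization of $U(\fg)$.
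\end{theorem}
\begin{proof}
Let $\iota_i$ denote the cap product with $\omega_i$, both on $C$ and on $\Lambda^*$. Write $u_i'$ and $u_i''$ for the variables in the left and the right copy of $H[u]$. Since $C$ is cocommutative, the description in Subsection~\ref{subs:cobar} gives
\[
H[u]\Ltens H[u]=(H\Ltens H)\otimes\CC[u',u''],\qquad d=d_0+d_1,\quad d_1=\pm\sum_i(u_i'-u_i'')\iota_i.
\]
Here $d_0$ is the differential of $H\Ltens H$, and the overall sign depends only on conventions. The map $\mu$ commutes with the $\iota_i$. So $\mu\otimes1$ is a chain map from this complex to
\[
M=H\otimes\Lambda^*\otimes\CC[u',u''],
\]
equipped with the differential $d_1$.

The differential on the cone of $\mu\otimes1$ again has the form $d=d_0+d_1$. By Lemma~\ref{lem:mu}, there is a contraction $h$ for $d_0$ that is linear over $\CC[u',u'']$. Then $dh+hd=1+n$, where $n=d_1h+hd_1$ raises the polynomial degree. The variables have positive degrees, so $n$ is nilpotent on each component of the cone. The operator $1+n$ is thus invertible and commutes with $d$, and $h(1+n)^{-1}$ is a contraction for $d$. Hence $\mu\otimes1$ is a homotopy equivalence.

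The complex $M$ is the tensor product of $H$ with the Koszul complex of the regular sequence $u_1'-u_1'',\dots,u_p'-u_p''$. This Koszul complex is finite-dimensional in each degree and resolves $\CC[u_1,\dots,u_p]$. So its augmentation gives a homotopy equivalence $M\to H[u]$. The composition of the two equivalences is the multiplication map.
\end{proof}

\section{The derived envelope of $U(\fg)$}

\begin{theorem}\label{thm:main}
Let $\fg$ be a finite-dimensional complex Lie algebra, let $G$ be its connected, simply connected complex Lie group, and let $\wh F$ be the derived Arens-Michael envelope of $U(\fg)$.

\textup{(i)} The twisting cochain \eqref{tau} defines a quasi-isomorphism of DG algebras
\[
\varphi\colon\wh F\to\wh U(\fg)\otimes H_*(\Omega G).
\]
Both algebras are localizations of $U(\fg)$, and every Banach representation of $\fg$ extends to them.

\textup{(ii)} Let $F\to\B$ be any localization of $U(\fg)$ such that the $\B_n$ are nuclear Fr\'echet spaces, $\B_0$ is an Arens-Michael algebra, and every Banach representation of $\fg$ extends to $\B$. Then $\wh F\to\B$ is a quasi-isomorphism. In particular, $H_*(\B)\cong\wh U(\fg)\otimes H_*(\Omega G)$.
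\end{theorem}
\begin{proof}
By Theorems~\ref{thm:unique} and~\ref{thm:enough}, the map $\wh F\to\B$ is a quasi-isomorphism for every $\B$ as in (ii). The algebra $\wh U(\fg)[u]$ is one of these. Indeed, it is a localization by Theorem~\ref{thm:twist}, its components are finite sums of copies of the nuclear Fr\'echet-Arens-Michael algebra $\wh U(\fg)$, and Banach representations extend to it with all $u_i$ acting by zero. The algebra $\wh F$ is a localization by Theorem~\ref{thm:general}, and Banach representations extend to it through $\varphi$. This proves (i) and (ii).
\end{proof}

Thus the resolution $F\to U(\fg)$ remains exact after completion if and only if $\fg$ is solvable. In that case $p=0$, and Theorem~\ref{thm:twist} reduces to the theorem of Aristov \cite{Ar3}. In general, the first obstruction is $H_2(\wh F)$, a free $\wh U(\fg)$-module whose rank is the number of simple factors of $\fl$.

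\begin{remark}
If $\fg$ is not nilpotent, then $\varphi$ is not a homotopy equivalence. In this case $\fk\ne0$, so Lemma~\ref{lem:wielandt} shows that $\wh U(\fg)$ has no continuous norm. The algebra $\F$ has one, and therefore $\F\to\wh U(\fg)$ has no continuous linear section. This explains why Section~\ref{sect:quot} works with exact rather than split complexes.
\end{remark}

The degree zero part of Theorem~\ref{thm:main} has a consequence for operator theory. For abelian $\fg$ it is the familiar entire calculus for operators that commute modulo an ideal (cf.\ \cite{HH}).

\begin{corollary}
Let $J$ be a Banach ideal of a Banach algebra $B$, and let $\psi\colon\fg\to B$ be a linear map such that $[\psi X,\psi Y]-\psi[X,Y]\in J$ for all $X,Y\in\fg$. Then the continuous homomorphism $\wh\psi\colon\F\to B$ extending $\psi$ induces a homomorphism
\[
\wh U(\fg)\to B/J.
\]
This homomorphism depends only on the class of $\psi$ modulo $J$.
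\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, the kernel of $\F\to\wh U(\fg)$ is $d(\wh F_1)$ itself, and not merely its closure. Here $\wh F_1=\F\Ptens\bigwedge^2\fg\Ptens\F$. The map $\wh\psi d$ takes $a\otimes v\otimes b$ to $\wh\psi(a)\wh\psi(dv)\wh\psi(b)$, and $\wh\psi(dv)\in J$ by assumption. Since $J$ is a Banach bimodule, $\wh\psi d$ maps all of $\wh F_1$ into $J$.

Suppose that $\psi-\psi'$ takes values in $J$. Then $\wh\psi-\wh{\psi'}$ is the composition of $\partial$ with the map $a\otimes X\otimes b\mapsto\wh\psi(a)(\psi X-\psi'X)\wh{\psi'}(b)$. So it also takes values in $J$.
\end{proof}

Theorem~\ref{thm:general} produces many localizations that we have not computed. Three cases seem to be of particular interest.

\medskip\noindent
{\bfseries Problem 1.} Compute the homology of $F_{\F_r}$ for finite $r$ when $\fg$ is the Heisenberg algebra. Is it concentrated in degree $0$, as in Example~\ref{ex:polydisc}?

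\medskip\noindent
{\bfseries Problem 2.} Let $G$ be a simply connected real Lie group. Taylor \cite{T} showed that the distribution algebra $\mathscr E'(G)$ is a localization of the complexified enveloping algebra exactly when $G$ is acyclic. Is there always a DG localization with homology $\mathscr E'(G)\otimes H_*(\Omega G)$? The construction \eqref{tau} does not apply directly, because the cohomology of $G$ need not be represented by left-invariant forms.

\medskip\noindent
{\bfseries Problem 3.} Let $\fg$ be semisimple and $|q|\ne1$. Is the homology of the derived envelope of the quantum group $U_q(\fg)$ isomorphic to $\wh U_q(\fg)\otimes H_*(\Omega G)$?

\end{document}
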